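\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\title{Shards, stability, and Crawley-Boevey's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Thomas \cite[Theorem 6]{Th} showed that a brick of a finite-type preprojective
algebra is semistable exactly on the closure of one of Reading's shards.
In this note I give a short proof of his theorem, over an arbitrary field.
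Beyond textbook facts about modules and root systems, it needs only
Crawley-Boevey's formula for $\dim\Ext^1$, whose proof is included. It uses no
reflection functors, tilting theory, or lattice theory. The plan is to find
where the brick is \emph{stable}: this region turns out to be both open and
closed in the union of the shards of a hyperplane, so, being convex, it is a
single shard.

\section{Stable and semistable modules}

Let $A$ be a finite-dimensional algebra over a field $k$. All modules are
finite-dimensional left modules. We write $[M]$ for the class of $M$ in
$V=K_0(A)\otimes\mathbb R$, and we abbreviate $\dim_k\Hom_A$ and
$\dim_k\Ext^1_A$ to $\hom$ and $\ext$. For $\phi\in V^*$, we write $\phi(M)$ in
place of $\phi([M])$.

Following King \cite{Ki}, call $M$ \emph{$\phi$-semistable} if $\phi(M)=0$ and
every submodule $E$ has $\phi(E)\leq0$. In that case $\phi\geq 0$ on the
quotients of $M$. Call $M$ \emph{$\phi$-stable} if, in addition, $M\neq0$ and
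$\phi(E)<0$ whenever $0\neq E\subsetneq M$.

Let $D(M)$ and $D^s(M)$ be the sets of $\phi$ for which $M$ is semistable and
stable, respectively. The submodules of $M$ have only finitely many classes, so
$D(M)$ is a closed convex subset of $[M]^\perp$, and $D^s(M)$ is an open convex
subset of $[M]^\perp$. If $\phi\in D(M)$ and $\psi\in D^s(M)$, then
$\phi+t\psi\in D^s(M)$ for all $t>0$. Hence
\begin{equation}\label{closure}
D(M)=\overline{D^s(M)}\qquad\text{if }D^s(M)\neq\emptyset.
\end{equation}

\section{Preprojective algebras}

Fix a quiver $Q$ of type $A$, $D$, or $E$, with vertices $1,\dots,n$. Its double
$\overline Q$ has an additional, reversed arrow $a^*$ for each arrow $a$ of $Q$.
For such an $a$, put $\epsilon(a)=1$, $\epsilon(a^*)=-1$, and $a^{**}=a$. From
now on our algebra is the preprojective algebra
$$\Pi=k\overline Q\Big/\Big(\sum_{a}\epsilon(a)aa^*\Big),$$
where, here and below, $a$ runs through the arrows of $\overline Q$.
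Let $e_i$ and $S_i$ be the idempotent and the simple module at vertex $i$, and
put $\alpha_i=[S_i]$. A module $M$ consists of vector spaces $M_i=e_iM$ and
linear maps $M_a$. In the basis $\alpha_1,\dots,\alpha_n$, the Cartan matrix
defines a positive definite symmetric form on $V$:
$$\la x,y\ra=2\sum_i x_iy_i-\sum_{a:i\to j}x_iy_j.$$
We use it to identify $V^*$ with $V$, and we write $|x|^2=\la x,x\ra$.
Here is Crawley-Boevey's formula, with the standard proof.

\begin{lemma}[{\cite[Lemma 1]{CB}}]\label{cb}
For any $\Pi$-modules $M$ and $N$,
$$\la[M],[N]\ra=\hom(M,N)+\hom(N,M)-\ext(M,N).$$
\end{lemma}

\begin{proof}
The left-hand side is the Euler characteristic of the complex
$$\bigoplus_i\Hom_k(M_i,N_i)\xrightarrow{\ d\ }
\bigoplus_{a:i\to j}\Hom_k(M_i,N_j)\xrightarrow{\ d'\ }
\bigoplus_i\Hom_k(M_i,N_i),$$
where $d(f)_a=N_af-fM_a$ and $d'(g)=\sum_a\epsilon(a)(N_ag_{a^*}+g_aM_{a^*})$.
The kernel of $d$ is $\Hom(M,N)$. The matrices
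$\left(\begin{smallmatrix}N_a&g_a\\0&M_a\end{smallmatrix}\right)$ satisfy the
relation of $\Pi$ exactly when $d'(g)=0$, and two such $g$ give equivalent
extensions exactly when they differ by some $d(f)$. So the middle cohomology is
$\Ext^1(M,N)$. Finally, for $h\in\bigoplus_i\Hom_k(N_i,M_i)$ we have
$$\tr(h\,d'(g))=\sum_a\epsilon(a)\tr\big((hN_a-M_ah)g_{a^*}\big),$$
so the trace pairing makes the cokernel of $d'$ dual to $\Hom(N,M)$.
\end{proof}

\section{Weyl groups and shards}

The facts about root systems recalled here can be found in \cite{Hu}. The Weyl
group $W$ is generated by the reflections
$s_i(x)=x-\la x,\alpha_i\ra\alpha_i$; we let it act on the left, and denote its
length function by $\ell$. The \emph{roots} are the vectors $w\alpha_i$, and
$\Phi^+$ is the set of positive roots. We have $\ell(ws_i)>\ell(w)$ if and only
if $w\alpha_i\in\Phi^+$. Let $\omega_1,\dots,\omega_n$ be the basis dual to
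$\alpha_1,\dots,\alpha_n$, and let $\rho=\sum_j\omega_j$, so that
$\rho(M)=\dim_k M$. For $\phi\in V$, put
$$\Phi^+_\phi=\{\gamma\in\Phi^+\mid\la\phi,\gamma\ra=0\}.$$

The hyperplanes $\beta^\perp$, for $\beta\in\Phi^+$, divide $V$ into the open
chambers $wC$, where $C=\sum_j\mathbb R_{>0}\,\omega_j$. If $w=us_i$ and
$\ell(w)>\ell(u)$, we write $w\gtrdot u$; these are the covers in right weak
order. The \emph{facet} of this cover is
$$\overline{uC}\cap\overline{wC}=\sum_{j\neq i}\mathbb R_{\geq0}\,w\omega_j.$$
It spans $\beta^\perp$, where $\beta=u\alpha_i\in\Phi^+$, and its relative
interior meets no other hyperplane of the arrangement. Each hyperplane is the
union of the facets which it contains.

Reading's definition of shards \cite{Re} is as follows. Let $X$ be the
intersection of two distinct hyperplanes of the arrangement. The hyperplanes
containing $X$ divide $V$ into sectors, one of which contains $C$. Two of these
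hyperplanes bound that sector, and $X$ is said to \emph{split} the others.
Remove from $\beta^\perp$ every $X$ which splits it, and call the remainder
$U_\beta$. The \emph{shards} of $\beta^\perp$ are the connected components of
$U_\beta$. We write $\Sh(w\gtrdot u)$ for the shard containing the relative
interior of the facet of $w\gtrdot u$.

\begin{lemma}\label{split}
For $\beta\in\Phi^+$ and $\phi\in\beta^\perp$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\phi\notin U_\beta$;
\item[(ii)] $\beta$ is a sum of two elements of $\Phi^+_\phi$;
\item[(iii)] $\beta$ is a sum of two or more elements of $\Phi^+_\phi$,
with repetitions allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X$ as above, the roots orthogonal to $X$ form a system of type
$A_1\times A_1$ or $A_2$. In the first case $X$ splits nothing. In the second,
the positive roots of the system have the form $\gamma,\delta,\gamma+\delta$,
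and $X=\gamma^\perp\cap\delta^\perp$ splits just $(\gamma+\delta)^\perp$. Thus
(i) and (ii) are equivalent, and they imply (iii).

Given a sum as in (iii), some term $\gamma$ has $\la\beta,\gamma\ra>0$. As
$\gamma\neq\beta$ and $|\gamma|^2=|\beta|^2=2$, this integer is $1$, so
$\beta-\gamma$ is a root. It is the sum of the other terms, so it lies in
$\Phi^+_\phi$. This gives (ii).
\end{proof}

\section{Covers in $W$ and bricks of $\Pi$}

Put $I_i=\Pi(1-e_i)\Pi$, and put $I_w=I_{i_1}\cdots I_{i_r}$ for a reduced
expression $w=s_{i_1}\cdots s_{i_r}$. This ideal depends only on $w$ \cite{IR};
we will recover this fact after Lemma \ref{extremal}. As in \cite{IRRT}, a
cover $w\gtrdot u$ is labelled by the module
$$B(w\gtrdot u)=I_u/I_w.$$
It is a brick, that is, its endomorphisms form a division ring, but we will not
assume this. An element $w$ is \emph{join-irreducible} if it covers exactly one
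element, which is then denoted $w_*$. The last sentence of the following
statement is Thomas's theorem.

\begin{theorem}\label{main}
For every cover $w\gtrdot u$ in $W$, the module $B=B(w\gtrdot u)$ satisfies
$$D^s(B)=\Sh(w\gtrdot u)\qquad\text{and}\qquad D(B)=\overline{\Sh(w\gtrdot u)}.$$
In particular, $D(B(w\gtrdot w_*))=\overline{\Sh(w\gtrdot w_*)}$ for every
join-irreducible $w$.
\end{theorem}

\section{Technical Lemmas}

Let $P=\bigoplus_j(\Pi e_j)^{m_j}$ be a projective module, and let
$\lambda=\sum_jm_j\omega_j$, so that $\hom(P,M)=\la\lambda,[M]\ra$ for all $M$.
The cases we need are $P=\Pi$, with $\lambda=\rho$, and $P=\Pi e_j$, with
$\lambda=\omega_j$. Define the \emph{weight} of a submodule $K\subseteq P$ by
$$\wt K=\lambda-[P/K].$$
The next two lemmas show that all weights lie in the ball of radius
$|\lambda|$, and that the weights of the submodules $I_wP$ lie on its boundary.
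See Figure \ref{hexagon}.

\begin{figure}[h]
$$\begin{tikzpicture}[scale=1.7]
\draw[dotted] (0,0) circle (1);
\draw (270:1)--(210:1)--(150:1)--(90:1)--(30:1)--(330:1)--cycle;
\foreach \t in {30,90,150,210,270,330} \fill (\t:1) circle (0.035);
\fill (0,0) circle (0.035);
\draw (270:1) node[below]{$\Pi$};
\draw (210:1) node[left]{$I_1$};
\draw (150:1) node[left]{$I_1I_2$};
\draw (90:1) node[above]{$0$};
\draw (30:1) node[right]{$I_2I_1$};
\draw (330:1) node[right]{$I_2$};
\draw (240:.68) node{\small$S_1$};
\draw (180:.64) node{\small$\Pi e_2$};
\draw (120:.68) node{\small$S_2$};
\draw (300:.68) node{\small$S_2$};
\draw (0:.64) node{\small$\Pi e_1$};
\draw (60:.68) node{\small$S_1$};
\end{tikzpicture}$$
\caption{\label{hexagon}The weights of the submodules of $\Pi$ in type $A_2$.
The vertices of the hexagon are labelled by the ideals $I_w$, and its edges by
the modules $B(w\gtrdot u)$.}
\end{figure}

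\begin{lemma}\label{ball}
Let $K\subseteq P$ have weight $\mu$. Then
\begin{enumerate}
\item[(a)] $\la\mu,[M]\ra=\hom(K,M)-\hom(M,P/K)$ for every module $M$;
\item[(b)] $\hom(K,P/K)\leq|\lambda|^2-|\mu|^2$, and in particular
$|\mu|\leq|\lambda|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=P/K$. The exact sequence
$$0\to\Hom(N,M)\to\Hom(P,M)\to\Hom(K,M)\to\Ext^1(N,M)\to0$$
and Lemma \ref{cb} give
$$\hom(K,M)=\la\lambda,[M]\ra-\hom(N,M)+\ext(N,M)
=\la\lambda-[N],[M]\ra+\hom(M,N),$$
which is (a). Now take $M=N$. Since $\hom(N,N)\leq\hom(P,N)=\la\lambda,[N]\ra$,
we get $\hom(K,N)\leq\la\mu+\lambda,[N]\ra=\la\lambda+\mu,\lambda-\mu\ra$,
which is (b).
\end{proof}

\begin{lemma}\label{extremal}
For every $w\in W$, we have $\wt(I_wP)=w\lambda$.
\end{lemma}

\begin{proof}
We induct along a reduced expression for $w$, the empty expression being
trivial. Let $w=s_iv$ with $\ell(w)>\ell(v)$, and suppose that $K=I_vP$ has
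weight $\mu=v\lambda$. Since $v^{-1}\alpha_i$ is a positive root, the number
$m=\la\mu,\alpha_i\ra=\la\lambda,v^{-1}\alpha_i\ra$ is nonnegative.

As $\Pi/I_i\cong k$, the module $K/I_iK$ is a direct sum of $r=\hom(K,S_i)$
copies of $S_i$. So $I_wP=I_iK$ has weight $\mu-r\alpha_i$. Lemma \ref{ball}(a),
with $M=S_i$, gives $r\geq m\geq0$. Lemma \ref{ball}(b), applied to $I_iK$,
gives
$$0\leq|\lambda|^2-|\mu-r\alpha_i|^2=2r(m-r).$$
Therefore $r=m$, and the weight is $\mu-m\alpha_i=s_i\mu=w\lambda$.
\end{proof}

This argument applies to each reduced expression separately. If two expressions
for $w$ give ideals $K$ and $K'$, then the weights of $K+K'$ and $K\cap K'$ lie
in the ball of radius $|\rho|$, and their midpoint $w\rho$ is on its boundary.
So these two weights are equal, whence $K=K'$. This is the independence promised
above.

Substituting Lemma \ref{extremal} into Lemma \ref{ball}, with $P=\Pi e_j$ in (a)
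and $P=\Pi$ in (b), we obtain
\begin{gather}
\la w\omega_j,[M]\ra=\hom(I_we_j,M)-\hom(M,(\Pi/I_w)e_j),\label{coordinates}\\
\Hom(I_w,\Pi/I_w)=0.\label{vanishing}
\end{gather}

\begin{lemma}\label{facet}
Let $w=us_i\gtrdot u$. Then $B(w\gtrdot u)$ has class $u\alpha_i$, and it is
semistable at every point of the facet of $w\gtrdot u$. Consequently, for any
$\phi$, every $\gamma\in\Phi^+_\phi$ is the class of a $\phi$-semistable module.
\end{lemma}

\begin{proof}
By Lemma \ref{extremal}, the class of $I_u/I_w$ is $u\rho-us_i\rho=u\alpha_i$,
which is orthogonal to the facet. A submodule $E$ of $I_u/I_w$ is a submodule of
$\Pi/I_w$, so $\Hom(I_w,E)=0$ by \eqref{vanishing}. Then
$\la w\omega_j,[E]\ra\leq0$ for all $j$ by \eqref{coordinates}, which proves
semistability on the facet. The last assertion follows because $\phi$ lies on
some facet contained in $\gamma^\perp$.
\end{proof}

\begin{lemma}\label{sum}
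The class of a $\phi$-semistable module $M$ is a sum of elements of
$\Phi^+_\phi$, with repetitions allowed.
\end{lemma}

\begin{proof}
No root is orthogonal to $\rho$, so there is a chamber $vC$ which contains
$\phi+t\rho$ for all small $t>0$. Fix such a $t$. Let $E$ be the image of a map
$M\to\Pi/I_v$. As $E$ is a submodule of $\Pi/I_v$, \eqref{coordinates} and
\eqref{vanishing} give $\phi(E)+t\dim_kE\leq0$. As $E$ is a quotient of $M$, we
have $\phi(E)\geq0$. Hence $E=0$, that is, $\Hom(M,\Pi/I_v)=0$.

By \eqref{coordinates}, the numbers $c_j=\la v\omega_j,[M]\ra$ are therefore
nonnegative integers. They are the coefficients in $[M]=\sum_jc_j\,v\alpha_j$.
Since $\phi\in\overline{vC}$, every term of
$0=\phi(M)=\sum_jc_j\la\phi,v\alpha_j\ra$ is nonnegative. So if $c_j\neq0$, the
root $v\alpha_j$ is orthogonal to $\phi$. It is also positive, because
$t\la\rho,v\alpha_j\ra=\la\phi+t\rho,v\alpha_j\ra>0$.
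\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{facet}, $\beta=[B]$ is a positive root. We claim that
\begin{equation}\label{clopen}
D^s(B)=D(B)\cap U_\beta.
\end{equation}
Let $\phi\in D(B)$. Suppose first that $B$ is not $\phi$-stable, so that
$\phi(E)=0$ for some submodule $0\neq E\subsetneq B$. Then $E$ and $B/E$ are
nonzero and $\phi$-semistable. Applying Lemma \ref{sum} to both, we write
$\beta$ as a sum of two or more elements of $\Phi^+_\phi$. By Lemma
\ref{split}, $\phi\notin U_\beta$.

Conversely, suppose that $\phi\notin U_\beta$. By Lemma \ref{split},
$\beta=\gamma+\delta$ with $\gamma,\delta\in\Phi^+_\phi$, and by Lemma
\ref{facet} there is a $\phi$-semistable module $M$ of class $\gamma$. Since
$\la\beta,\gamma\ra=1$, Lemma \ref{cb} provides a nonzero map $M\to B$ or
$B\to M$. Its image $E$ is a quotient of one semistable module and a submodule
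of another, so $\phi(E)=0$. Moreover $0<\dim_kE\leq\dim_kM<\dim_kB$. Thus $\phi$
vanishes on a nonzero proper submodule or quotient of $B$, and $B$ is not
$\phi$-stable. This proves \eqref{clopen}.

Now $D^s(B)$ is convex and open in $\beta^\perp$, and \eqref{clopen} says that
it is a closed subset of $U_\beta$. By Lemma \ref{facet} and \eqref{clopen}, it
contains the relative interior of the facet of $w\gtrdot u$. It is therefore
the connected component of $U_\beta$ containing that relative interior, which is
$\Sh(w\gtrdot u)$. The description of $D(B)$ follows from \eqref{closure}.
\end{proof}

\section{Connection to other work}

I know of three earlier proofs of Thomas's theorem. The one in \cite{Th}
inducts downward in weak order, using the functors $I_i\otimes-$, which are
interpreted as spherical twists for an affine preprojective algebra. It draws on
the bijections of join-irreducibles with shards \cite{Re} and with bricks
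\cite{IRRT}, and on results of \cite{IRRT} about torsion pairs and extensions
of bricks. Dana, Speyer, and Thomas \cite{DST} construct bricks by reflection
functors and compute their regions of semistability recursively. Mizuno
\cite{Mi} develops shards for finite $g$-fans by means of silting theory and
its reduction technique, and deduces the theorem from the identification of the
$g$-fan of $\Pi$ with the Coxeter fan. The last two papers treat much larger
classes of algebras, about which this note makes no claim.

Some of the input to \cite{Th} becomes a consequence here. A nonzero map between
$\phi$-stable modules is an isomorphism, so Theorem \ref{main} shows that
$B(w\gtrdot u)$ is a brick. Since Lemma \ref{cb} gives a nonzero map, in one
direction or the other, between any two modules of class $\beta$, it also shows
that two covers have isomorphic labels exactly when they have the same shard.
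The fact that every brick of $\Pi$ occurs as a label \cite[Theorem 1.2]{IRRT}
is not part of Theorem \ref{main}, and is neither used nor reproved.

The statements of the technical lemmas are essentially known. Lemma
\ref{ball}(a) is a version of a formula of Auslander and Reiten \cite{AR}. The
number $|\lambda|^2-|\mu|^2$ is the dimension of a Nakajima quiver variety
\cite{Na}; see \cite{ST} for the relation, which goes back to Lusztig, between
these varieties and submodules of projectives. Baumann and Kamnitzer
\cite[Section 3]{BK} construct the duals of the modules $P/I_wP$ by reflection
functors. In doing so they bound the top of a module from below by
Crawley-Boevey's formula, much as in our inequality $r\geq m$. The class of
$I_u/I_w$ is computed in \cite[Theorem 2.7]{AIRT}. Semistability on the facet is
the first half of the proof in \cite{Th}, and both Lemma \ref{facet} and Lemma
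\ref{sum} can be read off from the tilting theory of Baumann, Kamnitzer, and
Tingley \cite[Sections 1.5 and 1.7]{BKT}.

Finally, \eqref{clopen} is an analogue of Crawley-Boevey's description of the
dimension vectors of simple modules over a deformed preprojective algebra
\cite[Theorem 1.2]{CB2}. In Dynkin type, these are the positive roots orthogonal
to the parameter which are not sums of two or more such roots. What this note
adds is the observation that a criterion of this kind identifies the shard by
connectedness alone, and the derivation of everything needed for it from Lemma
\ref{cb}.

\end{document}
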